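\documentclass[leqno,11pt]{scrartcl}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}_\alpha}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Optimal convergence rates for Trotter product approximations of non-autonomous parabolic Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal operator-norm convergence rate of the Trotter product approximation for $\dot u=-(A+B(t))u$ in a Banach space. Here $A$ generates a holomorphic semigroup, the $B(t)$ are generators, $B(t)A^{-\ga}$ and $A^{-1}B(t)$ are bounded, and $A^{-1}B(\cdot)A^{-\ga}$ is $\gb$-H\"older continuous. Neidhardt, Stephan and Zagrebnov obtained the rate $n^{-(\gb-\ga)}$ for $\gb>\ga$ under an additional stability condition. We show that stability is automatic, and that the rate is $n^{-\gb}$ times a power of $\ln n$ for $\gb>\ga$, is $n^{-\ga}$ times a deformed exponential of $\ln n$ for $\gb=\ga$, and is $n^{-\gb(1-\ga)/(1-\gb)}$ for $\gb<\ga$. Each of these rates is attained. If $A^{-1}$ can be replaced in the hypotheses by $A^{-\gamma}$ with $\gamma<1$, then the optimal rate is a pure power. In the Lipschitz case it is $1/n$, which removes the logarithm from an estimate of Ichinose and Tamura.
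\end{abstract}

\noindent Primary 34G10, 47D06; Secondary 47A55, 65J08.

\tableofcontents

\section{Introduction}\label{sec:1}

Product formulae approximate the evolution generated by a sum of two operators by alternating the evolutions generated by the summands. When they converge in the operator norm, the error can be bounded without any information on the regularity of the initial datum. This paper is concerned with the size of that error for the non-autonomous Cauchy problem
\begin{equation}\label{eq:CP}
\dot u(t)=-Au(t)-B(t)u(t),\qquad u(s)=u_s\in X,\qquad 0\le s\le t\le T,
\end{equation}
in a separable Banach space $X$. We write $\cI=[0,T]$ and $\Delta=\{(t,s):0\le s\le t\le T\}$, and we call $A$ the \emph{generator} of $\{e^{-\gs A}\}_{\gs\ge0}$. The solution operator (propagator) of \eqref{eq:CP} is denoted by $U(t,s)$, see \S\ref{sec:3.1}. Its \emph{Trotter product approximation} is
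\begin{equation}\label{eq:Un}
U_n(t,s)=e^{-hB(t_n)}e^{-hA}\cdots e^{-hB(t_1)}e^{-hA},\qquad h=\frac{t-s}{n},\quad t_k=s+kh,
\end{equation}
and the quantity to be estimated is
\[
\Err_n:=\sup_{(t,s)\in\Delta}\|U_n(t,s)-U(t,s)\|.
\]

\begin{assump}\label{ass}
Let $\ga\in(0,1)$, $\gb\in(0,1]$ and $\gamma\in[\ga,1]$.
\begin{itemize}
\item[(H1)] $A$ generates a bounded holomorphic semigroup and has a bounded inverse.
\item[(H2)] $\dom(A^\ga)\subset\dom(B(t))$ for $t\in\cI$, and $\sup_t\|B(t)A^{-\ga}\|<\infty$.
\item[(H3)] Every $B(t)$ is a generator, $\|e^{-\gs B(t)}\|\le Me^{\omega\gs}$ with $M,\omega$ independent of $t$, and $t\mapsto(B(t)+\xi)^{-1}$ is strongly measurable for $\xi>\omega$.
\item[(H4)] $\|A^{-\gamma}B(t)x\|\le C\|x\|$ for $t\in\cI$ and $x\in\dom(B(t))$.
\item[(H5)] $\|A^{-\gamma}(B(t)-B(s))A^{-\ga}\|\le C|t-s|^\gb$ for $t,s\in\cI$.
\end{itemize}
\end{assump}

These conditions are weakest for $\gamma=1$. In that case (H4) says that $\dom(A^*)\subset\dom(B(t)^*)$ with $B(t)^*(A^*)^{-1}$ uniformly bounded, and Assumption \ref{ass} is the setting of Neidhardt, Stephan and Zagrebnov \cite{NSZ}. (They allow an exceptional null set of times. This is covered by Remark \ref{rem:var}.) Their main result, \cite[Theorem 1.4]{NSZ}, is the bound $\Err_n=O(n^{-(\gb-\ga)})$ for $\ga<\gb<1$. It is proved under the further hypothesis that $\{B(t)\}$ is \emph{$A$-stable}, which means that the products \eqref{eq:Un} are uniformly bounded. Our first result removes this hypothesis.

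\begin{thm}\label{thm:stab}
If {\rm(H1)--(H3)} hold, then $\sup_n\sup_{(t,s)\in\Delta}\|U_n(t,s)\|<\infty$.
\end{thm}

To describe the rates we need the \emph{deformed exponential function}
\begin{equation}\label{eq:E}
\cE(x)=\sum_{k=0}^\infty\ga^{k(k-1)/2}\frac{x^k}{k!},\qquad
\ln\cE(x)\sim\frac{(\ln x)^2}{2\ln(1/\ga)}\quad(x\to\infty).
\end{equation}
It solves $\cE'(x)=\cE(\ga x)$, an equation of the type studied by Kato and McLeod \cite{KM}. For $\kappa>0$ and $n\ge2$ put
\begin{equation}\label{eq:rates}
r_n(\kappa)=\left\{
\begin{array}{lll}
n^{-\gb(1-\ga)/(\gamma-\gb)} & \text{if } \gb<\ga+\gamma-1, & \text{(I)}\\[3pt]
n^{-\gb} & \text{if } \gamma<1,\ \gb\ge\ga+\gamma-1,\quad & \text{(II)}\\[3pt]
n^{-\ga}\,\cE(\kappa\ln n) & \text{if } \gamma=1,\ \gb=\ga, & \text{(III)}\\[3pt]
n^{-\gb}(\ln n)^\kappa & \text{if } \gamma=1,\ \gb>\ga. & \text{(IV)}
\end{array}\right.
\end{equation}
The four cases exhaust all values of the parameters. The main results are the following upper bound and its converse.

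\begin{thm}\label{thm:upper}
If {\rm(H1)--(H5)} hold, then there are $C,\kappa>0$ such that $\Err_n\le C\,r_n(\kappa)$ for all $n\ge2$.
\end{thm}

\begin{thm}\label{thm:lower}
For all $\ga,\gb,\gamma$ as in Assumption \ref{ass} and every $\kappa>0$ there are $X$, $A$, $\{B(t)\}$ satisfying {\rm(H1)--(H5)}, and $c>0$, such that $\Err_n\ge c\,r_n(\kappa)$ for all large $n$. Moreover:
\begin{itemize}
\item[\rm(i)] In cases {\rm(I)} and {\rm(II)} one can take non-negative self-adjoint operators in $\ell^2$.
\item[\rm(ii)] In case {\rm(IV)} one can take generators of positive contraction semigroups on $\ell^1$. If $\gb=1$, then $B$ can in addition be taken independent of $t$.
\end{itemize}
\end{thm}

Thus, in the situation of \cite{NSZ}, the loss $n^\ga$ reduces to a power of $\ln n$. The natural guess $O(n^{-\gb})$ is false, and no fixed power of $\ln n$ works for all equations. Optimality refers here to the class of equations: we do not compute the best $\kappa$ for an individual one. The condition (H4), unlike stability, cannot be omitted.

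\begin{thm}\label{thm:H4}
For every $\ga\in(0,1)$ there are generators $A$ and $B(t)\equiv B$ of positive contraction semigroups on $\ell^1$ which satisfy {\rm(H1)--(H3)} and {\rm(H5)}, and for which $\inf_n\Err_n>0$.
\end{thm}

Let us compare these statements with earlier work. In Banach spaces, besides \cite{NSZ}, the rate $O(n^{-(1-\ga)})$ was obtained in \cite{NSZ17} for Lipschitz families and $\ga>1/2$. For time-independent $B$ and contraction semigroups, Cachia and Zagrebnov \cite{CZ} proved $O(n^{-(1-\ga)}\ln n)$; see also \cite{Zag}. Case (IV) with $\gb=1$ gives $O(n^{-1}(\ln n)^\kappa)$.

For non-negative self-adjoint operators in a Hilbert space, (H2) implies (H4) with $\gamma=\ga$. In this setting, assuming (H5) with $\gamma=\ga$, Ichinose and Tamura \cite{IT} proved the rate $O(n^{-1}\ln n)$ for $\gb=1$. The rate $O(n^{-\gb})$ for $2\ga-1<\gb<1$ is due to \cite{NSZ19}, where it is also suggested that the logarithm in \cite{IT} may be superfluous. Case (II) confirms this, includes the endpoint $\gb=2\ga-1$, and needs no Hilbert space structure. (The order of factors used in \cite{NSZ19} is treated in Remark \ref{rem:var}.) By Theorem \ref{thm:lower}, the rate $n^{-\gb}$ fails for $\gb<2\ga-1$. For time-independent self-adjoint operators with self-adjoint sum, the rate $1/n$ is known from \cite{ITTZ}. Rates on individual vectors in Banach spaces are studied in \cite{BGSL}.

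In contrast to \cite{NSZ}, we work in $X$ itself and not with evolution semigroups on $L^p(\cI,X)$. Several of our tools are classical. Discrete variation of constants with a weakly singular Gronwall lemma is standard for exponential integrators \cite{HO}, and freezing of coefficients goes back to the parabolic theory of Sobolevskii and Tanabe \cite{Tan}. The scalar examples in \S\ref{sec:6.1} develop the connection with Riemann sums used in \cite{NSZ18}. The factors in (III) and (IV) have a different origin. For $\gamma=1$ the perturbation can carry an error from the spectral scale $\gl$ of $A$ to the scale $\gl^\ga$ and amplify it by a constant, and this can happen about $\ln\ln n$ times in succession. Proposition \ref{prop:m} bounds this effect, and the examples of \S\ref{sec:6} realise it.

The plan is as follows. After the preliminaries in \S\ref{sec:2}, we estimate the solution operator in \S\ref{sec:3}. Theorem \ref{thm:stab} is proved in \S\ref{sec:4}, Theorem \ref{thm:upper} in \S\ref{sec:5}, and Theorems \ref{thm:lower} and \ref{thm:H4} in \S\ref{sec:6}. In \S\ref{sec:7} we apply the results to a diffusion equation. Two elementary lemmata are deferred to the Appendix (\S\ref{sec:8}).

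\section{Preliminaries on semigroups and fractional powers}\label{sec:2}

Rescaling time, we assume from now on that $T=1$. The letters $C,c$ denote positive constants. They may depend on the data and on auxiliary exponents, but never on times, step numbers or the parameter $\eps$ below. Integrals of operator functions are taken in the strong sense.

\begin{prop}[{\cite[\S2.6]{Pazy}, \cite[\S II.5]{EN}}]
Assume {\rm(H1)}. Then for $\gs>0$ and $x\in X$
\begin{gather}
\|A^\rho e^{-\gs A}\|\le C\gs^{-\rho}\quad(\rho\ge0),\qquad
\|(I-e^{-\gs A})A^{-\rho}\|\le C\gs^\rho\quad(0\le\rho\le1),\label{eq:hol}\\
\|A^{-\rho\theta}x\|\le C\|A^{-\rho}x\|^\theta\|x\|^{1-\theta}\quad(\rho\ge0,\ 0\le\theta\le1).\label{eq:mom}
\end{gather}
\end{prop}

We use \eqref{eq:hol} without further mention. Since negative powers of $A$ are bounded, (H4) and (H5) always imply the same conditions with $\gamma=1$. By (H2), (H3) and the Yosida approximation, $B(\cdot)A^{-\ga}$ is strongly measurable.

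\section{The solution operator}\label{sec:3}

\subsection{Construction and smoothing}\label{sec:3.1}

Assume (H1)--(H3), and put
\[
S_0(t,s)=e^{-(t-s)A},\qquad S_{l+1}(t,s)=-\int_s^tS_l(t,r)B(r)e^{-(r-s)A}\,dr .
\]
From $\|B(r)e^{-\gs A}\|\le C\gs^{-\ga}$ we get $\|S_l(t,s)\|\le C^{l+1}(t-s)^{l(1-\ga)}/\Gamma(1+l(1-\ga))$. The Dyson--Phillips series $U=\sum_lS_l$ therefore converges uniformly, and its sum is the strongly continuous propagator of \eqref{eq:CP}. It coincides with the solution operator of \cite[\S4]{NSZ}, because iterating Duhamel's formula for the evolution semigroup constructed there produces the same series. By the definition and Fubini's theorem,
\begin{equation}\label{eq:duh}
e^{-(t-s)A}-U(t,s)=\int_s^tU(t,r)B(r)e^{-(r-s)A}\,dr=\int_s^te^{-(t-r)A}B(r)U(r,s)\,dr .
\end{equation}
In particular,
\begin{equation}\label{eq:short}
\|U(t,s)-e^{-(t-s)A}\|\le C(t-s)^{1-\ga}.
\end{equation}

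\begin{lem}\label{lem:smooth}
Assume {\rm(H1)--(H4)}. Let $\rho,\theta\in(0,1]$ with $\rho\theta<1$. Then for $s<t$ and $g\in X$
\begin{equation}\label{eq:smooth}
\|U(t,s)g\|\le C(t-s)^{-\rho\theta}\|A^{-\rho}g\|^\theta\|g\|^{1-\theta}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:mom} it suffices to treat $\theta=1$ and $\rho<1$. Let $\nu=\rho+\ga(1-\rho)<1$. By \eqref{eq:mom}, (H4) and (H2),
\[
\|A^{-\rho}B(r)e^{-\gs A}g\|\le C\|e^{-\gs A}g\|^\rho\|A^\ga e^{-\gs A}g\|^{1-\rho}\le C\gs^{-\nu}\|A^{-\rho}g\|.
\]
Induction with the Beta integral now gives
\[
\|S_l(t,s)g\|\le\frac{C^{l+1}(t-s)^{-\rho+l(1-\nu)}}{\Gamma(1-\rho+l(1-\nu))}\,\|A^{-\rho}g\|,
\]
and we sum over $l$.
\end{proof}

\begin{lem}\label{lem:freeze}
Assume {\rm(H1)--(H5)}, and let $\eta\in(0,1)$. Then for $s\le r<t$
\[
\big\|\big(U(t,r)B(r)-U(t,s)B(s)\big)A^{-\ga}\big\|\le C(t-r)^{-\eta}(r-s)^{\gb\eta}.
\]
\end{lem}

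\begin{proof}
The operator on the left equals $U(t,r)Z$, where
\[
Z=(B(r)-B(s))A^{-\ga}+(I-U(r,s))B(s)A^{-\ga}.
\]
The last expression in \eqref{eq:duh} and (H4) give $\|A^{-1}(I-U(r,s))\|\le C(r-s)$. Hence $\|Z\|\le C$ and $\|A^{-1}Z\|\le C(r-s)^\gb$. Apply \eqref{eq:smooth} with $\rho=1$ and $\theta=\eta$.
\end{proof}

\subsection{The endpoint estimate}\label{sec:3.2}

We need a substitute for \eqref{eq:smooth} at $\rho=\theta=1$. For $\eps\in(0,1]$ consider the $J$-functional of real interpolation theory,
\[
|g|_\eps=\|A^{-1}g\|+\eps\|g\|.
\]
Let $m(\eps)$ be the least constant such that
\begin{equation}\label{eq:m}
\|U(t,s)g\|\le\frac{m(\eps)}{t-s}\,|g|_\eps\qquad(s<t,\ g\in X).
\end{equation}
It is finite because $U$ is bounded. By the definition, $m(\eps)$ is non-increasing and $\eps\, m(\eps)$ is non-decreasing in $\eps$.

\begin{prop}\label{prop:m}
{\rm(i)} Under {\rm(H1)--(H4)} there is $\kappa>0$ such that $m(\eps)\le C\,\cE(\kappa\ln(1/\eps))$.

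\noindent{\rm(ii)} Under {\rm(H1)--(H5)} with $\gb>\ga$ there is $\kappa>0$ such that $m(\eps)\le C(1+\ln(1/\eps))^\kappa$.
\end{prop}

\begin{proof}
Let $|g|_\eps\le1$, $\tau=t-s$ and $y(\gs)=e^{-\gs A}g$. Then
\begin{equation}\label{eq:y}
\|y(\gs)\|\le\frac{C}{\gs+\eps},\qquad\|A^\ga y(\gs)\|\le\frac{C\gs^{-\ga}}{\gs+\eps}.
\end{equation}
Apply the first identity in \eqref{eq:duh} to $g$. The part $r-s\ge\tau/2$ of the integral has norm at most $C\tau^{-\ga}\le C/\tau$. Therefore
\begin{equation}\label{eq:J}
\tau\|U(t,s)g\|\le C+\tau\|J\|,\qquad J=\int_0^{\tau/2}U(t,s+\gs)B(s+\gs)y(\gs)\,d\gs .
\end{equation}

(i) By (H2), (H4) and \eqref{eq:y},
\[
|B(r)y(\gs)|_{\eps^\ga}\le C\eps^{\ga-1}\gs^{-\ga}\quad(\gs\le\eps),\qquad
|B(r)y(\gs)|_{\gs^\ga}\le C\gs^{-1}\quad(\gs\ge\eps).
\]
We estimate the integrand of $J$ by \eqref{eq:m} and take the supremum over $g,t,s$. This gives
\[
m(\eps)\le C+Cm(\eps^\ga)+C\int_\eps^1m(\gs^\ga)\frac{d\gs}{\gs}.
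\]
The function $w(x)=m(e^{-x})$ is non-decreasing and satisfies $w(x+1)\le e\,w(x)$. Consequently $w(\ga x)\le w(1)+e\int_0^xw(\ga v)\,dv$, and we arrive at
\[
w(x)\le C+\kappa\int_0^xw(\ga v)\,dv
\]
for some $\kappa>0$. The claim follows from Lemma \ref{lem:E}(i).

(ii) Choose $\eta\in(\ga/\gb,1)$, and let $z=\int_0^{\tau/2}y(\gs)\,d\gs=(I-e^{-\tau A/2})A^{-1}g$. Lemma \ref{lem:freeze} and \eqref{eq:y} yield
\[
\|J-U(t,s)B(s)z\|\le C\tau^{-\eta}\int_0^{\tau/2}\gs^{\gb\eta-1-\ga}\,d\gs\le\frac C\tau .
\]
We have $\|z\|\le C$, and $\|A^\ga z\|\le C\|A^{\ga-1}g\|\le C\eps^{-\ga}$ by \eqref{eq:mom}. Hence $|B(s)z|_{\eps^\ga}\le C$. Now \eqref{eq:m} and \eqref{eq:J} give
\[
m(\eps)\le K+K\,m(\eps^\ga)
\]
with a constant $K\ge2$. Iterate this $k$ times, where $k\ge0$ is the least integer with $\ga^k\ln(1/\eps)\le1$. We obtain $m(\eps)\le K^k(2+m(1/e))$, which is the claim with $\kappa=\ln K/\ln(1/\ga)$.
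\end{proof}

\section{Stability}\label{sec:4}

Fix $s<t$ and $n$. In this section and the next one we write $\tau=t-s=nh$ and $B_k=B(t_k)$. For $1\le k\le n$ we define
\[
\Phi_k=\frac1h\int_0^he^{-vB_k}\,dv,\qquad
Q_k=e^{-hA}e^{-hB_{k-1}}e^{-hA}\cdots e^{-hB_1}e^{-hA},\qquad f_k=\Phi_kB_kQ_k,
\]
so that $Q_1=e^{-hA}$. Since $Q_k$ maps into $\dom(A)$, we have $e^{-hB_k}Q_k=Q_k-hf_k$. By induction,
\begin{equation}\label{eq:disc}
Q_k=e^{-khA}-R_k,\qquad R_k:=h\sum_{j=1}^{k-1}e^{-(k-j)hA}f_j,\qquad U_n(t,s)=Q_n-hf_n .
\end{equation}
We also put $R_0=0$.

\begin{prop}\label{prop:stab}
Assume {\rm(H1)--(H3)}, and let $\rho\in[0,1)$. Then for $1\le k\le n$
\begin{gather}
\|f_k\|\le C(kh)^{-\ga},\qquad\|A^\rho R_k\|\le C(kh)^{1-\ga-\rho},\qquad\|A^\rho Q_k\|\le C(kh)^{-\rho},\label{eq:apriori}\\
\|AR_k\|\le C(kh)^{-\ga}\ln(k+1).\label{eq:AR}
\end{gather}
\end{prop}

\begin{proof}
Let $a_k=\|A^\ga Q_k\|$. By (H2) and (H3), $\|f_k\|\le Ca_k$. Hence \eqref{eq:disc} implies
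\[
a_k\le C(kh)^{-\ga}+Ch\sum_{j=1}^{k-1}((k-j)h)^{-\ga}a_j .
\]
Lemma \ref{lem:gron}(ii) gives $a_k\le C(kh)^{-\ga}$, and so the bound for $f_k$. The other bounds follow by inserting it into \eqref{eq:disc} and using Lemma \ref{lem:gron}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{eq:disc} and \eqref{eq:apriori},
\begin{equation}\label{eq:shortn}
\|U_n(t,s)-e^{-\tau A}\|\le\|R_n\|+h\|f_n\|\le C\tau^{1-\ga}.
\end{equation}
Since $e^{-\tau A}$ is bounded, the theorem follows.
\end{proof}

\section{Convergence rates in the operator norm}\label{sec:5}

Throughout this section (H1)--(H5) hold and $n\ge2$.

\subsection{Technical lemmata}\label{sec:5.1}

For $r\in(s,t]$ we write $\gs=r-s$, and $k=k(r)$ denotes the index with $r\in(t_{k-1},t_k]$. Thus $\gs\le kh$. Define
\begin{gather*}
f(r)=f_k,\qquad Y(r)=\int_s^re^{-(r-v)A}f(v)\,dv,\qquad D(r)=Y(r)-R_k,\qquad d(r)=e^{-\gs A}-e^{-khA},\\
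g_1(r)=(B(r)-\Phi_kB_k)Q_k,\qquad g_2(r)=B(r)\big(d(r)-D(r)\big).
\end{gather*}

\begin{lem}\label{lem:rep}
The error has the representation
\begin{equation}\label{eq:rep}
U_n(t,s)-U(t,s)=D(t)-hf_n+\int_s^tU(t,r)\big(g_1(r)+g_2(r)\big)\,dr .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:duh} and Fubini's theorem, $Y(t)=\int_s^tU(t,r)\big(f(r)+B(r)Y(r)\big)dr$. By \eqref{eq:disc}, $U_n(t,s)=e^{-\tau A}-Y(t)+D(t)-hf_n$. Using \eqref{eq:duh} once more, we get
\[
U_n(t,s)-U(t,s)=D(t)-hf_n+\int_s^tU(t,r)\Big(B(r)\big(e^{-\gs A}-Y(r)\big)-f(r)\Big)dr .
\]
It remains to note that $e^{-\gs A}-Y(r)=Q_k+d(r)-D(r)$.
\end{proof}

\begin{lem}\label{lem:g}
For $r\in(s,t]$ we have
\begin{gather}
\|d(r)\|\le\frac Ck,\qquad\|D(r)\|\le Ch\big((kh)^{-\ga}+\|AR_{k-1}\|\big)\le C\,\frac{\ln n}{k},\label{eq:D}\\
\|g_1(r)\|+\|g_2(r)\|\le C\gs^{-\ga},\qquad
\|A^{-\gamma}g_1(r)\|\le Ch^\gb\gs^{-\ga},\qquad
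\|A^{-1}g_2(r)\|\le C\,\frac{\ln n}{k}.\label{eq:g}
\end{gather}
In particular, $\|D(t)-hf_n\|\le Cn^{-1}\ln n$.
\end{lem}

\begin{proof}
For $k=1$ the bounds \eqref{eq:D} are immediate, because $R_1=0$. Let $k\ge2$. Then $\|d(r)\|\le Ch/\gs\le C/k$. Splitting the integral that defines $Y(r)$ at $t_{k-2}$, we find
\[
Y(r)=\frac1h\int_0^he^{-(r-t_{k-1}+v)A}\,dv\;R_{k-1}+\int_{t_{k-2}}^re^{-(r-v)A}f(v)\,dv,
\]
whereas $R_k=e^{-hA}R_{k-1}+he^{-hA}f_{k-1}$. In each of these two formulae the first term differs from $R_{k-1}$ by at most $Ch\|AR_{k-1}\|$ in norm, and the second has norm at most $Ch(kh)^{-\ga}$. Together with \eqref{eq:AR} and $h(kh)^{-\ga}\le1/k$, this proves \eqref{eq:D}.

By \eqref{eq:apriori}, the operators $A^\ga Q_k$, $A^\ga R_k$, $A^\ga Y(r)$ and $A^\ga d(r)$ all have norm at most $C\gs^{-\ga}$. This gives the first bound in \eqref{eq:g}. The identity $I-e^{-vB_k}=B_k\int_0^ve^{-v'B_k}dv'$ and (H4) give
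\begin{equation}\label{eq:Phi}
\|A^{-\gamma}(I-\Phi_k)\|\le Ch .
\end{equation}
As $g_1(r)=(B(r)-B_k)Q_k+(I-\Phi_k)B_kQ_k$, the second bound follows from (H5), \eqref{eq:Phi} and \eqref{eq:apriori}. The third follows from (H4) and \eqref{eq:D}.
\end{proof}

The next lemma removes the logarithms in the Lipschitz case.

\begin{lem}\label{lem:lip}
Let $\gb=1$ and $\gamma=\ga$. Then
\[
\text{\rm(i)}\quad\|AR_k\|\le C(kh)^{-\ga}\quad(1\le k\le n),\qquad\quad
\text{\rm(ii)}\quad\Big\|\int_s^tU(t,r)B(r)d(r)\,dr\Big\|\le\frac Cn .
\]
\end{lem}

\begin{proof}
Fix $\eta\in(\ga,1)$. The operator
\[
hAe^{-ihA}-\big(e^{-ihA}-e^{-(i+1)hA}\big)=\int_0^h(I-e^{-vA})Ae^{-ihA}\,dv
\]
has norm at most $C/i^2$. Telescoping therefore shows that, uniformly in $l$ and $h$,
\begin{equation}\label{eq:sum}
\Big\|\sum_{i=1}^lhAe^{-ihA}\Big\|\le C .
\end{equation}

(i) Let $k/2\le j<k$. We have $Q_k-Q_j=(e^{-(k-j)hA}-I)Q_j-h\sum_{i=j}^{k-1}e^{-(k-i)hA}f_i$. So \eqref{eq:apriori} with $\rho=\eta$ gives $\|Q_k-Q_j\|\le C((k-j)/k)^\eta$. By (H5) and \eqref{eq:Phi},
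\[
\|A^{-\ga}(\Phi_kB_k-\Phi_jB_j)A^{-\ga}\|\le C(k-j)h .
\]
Since $f_k-f_j=(\Phi_kB_k-\Phi_jB_j)Q_k+B_j\Phi_j(Q_k-Q_j)$, we conclude with (H4) that
\[
\|A^{-\ga}(f_k-f_j)\|\le C\Big(\frac{k-j}{k}\Big)^\eta .
\]
Now decompose
\[
AR_k=\sum_{j<k/2}hAe^{-(k-j)hA}f_j+\sum_{k/2\le j<k}hAe^{-(k-j)hA}f_k+\sum_{k/2\le j<k}hA^{1+\ga}e^{-(k-j)hA}A^{-\ga}(f_j-f_k).
\]
The first sum is bounded by $Ck^{-1}\sum_{j\le k}(jh)^{-\ga}$. The second is bounded by $C\|f_k\|$, thanks to \eqref{eq:sum}. The third is bounded by $Ch^{-\ga}k^{-\eta}\sum_{i\le k}i^{\eta-1-\ga}$. Each of these is at most $C(kh)^{-\ga}$.

(ii) By \eqref{eq:smooth} and (H4),
\begin{equation}\label{eq:UB}
\|U(t,r)B(r)x\|\le C(t-r)^{-\ga}\|x\|,\qquad x\in\dom(B(r)).
\end{equation}
Let $l=\lfloor n/2\rfloor$. By \eqref{eq:UB} and \eqref{eq:D}, the interval $(s,t_1]$ contributes at most $Ch\tau^{-\ga}\le C/n$ to the integral, and $(t_l,t]$ contributes at most $C/n$.

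On $(t_1,t_l]$ we replace $U(t,r)B(r)$ by $U(t,t_1)B(t_1)$. Since $\|A^\ga d(r)\|\le Ch\gs^{-1-\ga}$, Lemma \ref{lem:freeze} bounds the resulting change by
\[
C\tau^{-\eta}h\int_0^\tau\gs^{\eta-1-\ga}\,d\gs\le Ch\tau^{-\ga}.
\]
Finally,
\[
\int_{t_1}^{t_l}d(r)\,dr=\frac1h\int_0^hA^{-1}\big(e^{-vA}-e^{-hA}\big)\,dv\;\sum_{i=1}^{l-1}hAe^{-ihA}
\]
has norm at most $Ch$ by \eqref{eq:sum}. By \eqref{eq:UB}, the remaining term is therefore also at most $Ch\tau^{-\ga}\le C/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:5.2}

\emph{Cases {\rm(I)} and {\rm(II)} with $\gb<1$.} Put $\theta=(1-\ga)/(\gamma-\gb)<1$ in case (I), and $\theta=1$ in case (II). In both cases $\gamma\theta<1$, $\theta(\gamma-\gb)\le1-\ga$, and $r_n(\kappa)=n^{-\gb\theta}$. By \eqref{eq:smooth} with $\rho=\gamma$ and by \eqref{eq:g},
\begin{equation}\label{eq:g1}
\int_s^t\|U(t,r)g_1(r)\|\,dr\le Ch^{\gb\theta}\int_0^\tau(\tau-\gs)^{-\gamma\theta}\gs^{-\ga}\,d\gs
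\le Cn^{-\gb\theta}\tau^{1-\ga-\theta(\gamma-\gb)}\le Cn^{-\gb\theta}.
\end{equation}
Choose $\eta\in(\gb\theta,1)$. Using \eqref{eq:smooth} with the exponents $1$ and $\eta$, together with $1/k\le h/\gs$, we get
\[
\int_s^t\|U(t,r)g_2(r)\|\,dr\le C(h\ln n)^\eta\int_0^\tau(\tau-\gs)^{-\eta}\gs^{-\eta-\ga(1-\eta)}\,d\gs
\le C\Big(\frac{\ln n}{n}\Big)^\eta\tau^{(1-\ga)(1-\eta)}.
\]
This term and $D(t)-hf_n$ are $O(n^{-\gb\theta})$, so \eqref{eq:rep} proves the claim.

\medskip\noindent
\emph{Case {\rm(II)} with $\gb=1$.} Since $\ga\le\gamma<1$, the hypotheses remain valid with $\ga$ replaced by $\gamma$. We may thus assume $\ga=\gamma$. The estimate \eqref{eq:g1} holds with $\gb=\theta=1$. Lemma \ref{lem:lip}(i) and \eqref{eq:D} give $\|D(r)\|\le Ch\gs^{-\ga}$. Hence $\|D(t)-hf_n\|\le C/n$, and by \eqref{eq:UB}
\[
\int_s^t\|U(t,r)B(r)D(r)\|\,dr\le Ch\tau^{1-2\ga}\le\frac Cn .
\]
The one remaining term of \eqref{eq:rep} is estimated in Lemma \ref{lem:lip}(ii).

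\medskip\noindent
\emph{Cases {\rm(III)} and {\rm(IV)}.} If $\tau^{1-\ga}\le1/n$, the error is at most $C/n$ by \eqref{eq:short} and \eqref{eq:shortn}. Otherwise $h\ge n^{-p}$, where $p=1+1/(1-\ga)$. The last interval $(t_{n-1},t]$ contributes at most $Ch\tau^{-\ga}\le C/n$ to \eqref{eq:rep}. For $\|x\|\le1$, \eqref{eq:g} gives
\[
\big|(g_1(r)+g_2(r))x\big|_h\le C\Big(h^\gb\gs^{-\ga}+\frac{\ln n}{k}\Big).
\]
By \eqref{eq:m}, the integral over $(s,t_{n-1}]$ is then at most
\[
Cm(h)\Big(h^\gb\int_0^{\tau-h}\frac{d\gs}{(\tau-\gs)\gs^\ga}+\ln n\sum_{k=1}^{n-1}\frac1{(n-k)k}\Big)
\le Cm(h)\Big(\frac{\tau^{\gb-\ga}\ln n}{n^\gb}+\frac{(\ln n)^2}{n}\Big).
\]
Since $\gb\ge\ga$, we have shown that
\begin{equation}\label{eq:final}
\Err_n\le C\big(1+m(n^{-p})\big)(\ln n)^2\,n^{-\gb}.
\end{equation}
Case (IV) follows from Proposition \ref{prop:m}(ii). Case (III) follows from Proposition \ref{prop:m}(i), because by Lemma \ref{lem:E}(ii) the factor $(\ln n)^2$ is absorbed by increasing $\kappa$. \qed

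\begin{rem}\label{rem:var}
(i) \emph{Null sets.} Suppose, as in \cite{NSZ}, that (H2), (H4) and (H5) hold only for times in a set $\mathcal J$ of full measure. Then Lemma \ref{lem:freeze} holds for $r,s\in\mathcal J$. This suffices for Proposition \ref{prop:m}(ii), since $U$ is strongly continuous. All estimates for $U_n(t,s)$ hold whenever $t_0,\dots,t_n\in\mathcal J$, and hence for almost every $(t,s)$. So Theorems \ref{thm:stab} and \ref{thm:upper} remain true with essential suprema. By the norm identity of \cite[\S7.3]{NSZ}, the same rates hold for the Trotter formula for the evolution semigroup on $L^p(\cI,X)$.

(ii) \emph{Order of the factors.} Theorem \ref{thm:upper} also holds for
\[
U_n'(t,s)=e^{-hA}e^{-hB(t_{n-1})}\cdots e^{-hA}e^{-hB(t_0)}=Q_ne^{-hB(s)} .
\]
Indeed, $U_n'-U=(U_n-U+hf_n)e^{-hB(s)}+UG$, where $G=e^{-hB(s)}-I$ satisfies $\|G\|\le C$ and $\|A^{-\gamma}G\|\le Ch$. In cases (I) and (II), \eqref{eq:smooth} gives $\|U(t,s)G\|\le Cn^{-\theta}$. In cases (III) and (IV), this norm is at most $C/n$ by \eqref{eq:short} if $\tau^{1-\ga}\le1/n$, and at most $Cm(n^{-p})/n$ by \eqref{eq:m} otherwise.

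(iii) \emph{A weaker Lipschitz condition.} Let $\gamma=1$, and assume in place of (H5) only that $A^{-1}B(\cdot)A^{-1}$ is Lipschitz continuous. Then $\|A^{-1}g_1(r)\|\le Ch\|AQ_k\|\le Ck^{-1}\ln n$ by \eqref{eq:AR}. Thus \eqref{eq:final} holds with $\gb=1$, and Proposition \ref{prop:m}(i) gives $\Err_n\le Cn^{-1}\cE(\kappa\ln n)=n^{-1+o(1)}$.
\end{rem}

\section{Optimality of the rates}\label{sec:6}

This section proves Theorems \ref{thm:lower} and \ref{thm:H4}. Every example is an $\ell^1$- or $\ell^2$-direct sum of countably many \emph{blocks}. A block is a separable Banach space with a bounded operator $A$ and a norm continuous family of bounded operators $B(t)$. The space has finitely many components, and $A$ multiplies each of them by a number $\gl\ge1$. The norm is such that any operator multiplying the components by scalars has norm equal to their largest modulus.

The direct sum, with maximal domains, then satisfies (H1). It satisfies any of (H2)--(H5) that the blocks satisfy with uniform constants. Its error $\Err_n$ dominates that of each block. For Theorem \ref{thm:lower} it is therefore enough to find, for each large $n$, one block whose $n$-step error is at least $c\,r_n(\kappa)$, with all constants independent of $n$. The error of a block is continuous in $(t,s)$, so the lower bounds also hold for essential suprema.

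As is customary for lower bounds in quadrature, we use a function that vanishes at the nodes, namely $\phi_n(t)=\sin^2(\pi nt)$. It satisfies
\begin{equation}\label{eq:phi}
|\phi_n(t)-\phi_n(s)|\le\pi(n|t-s|)^\gb,\qquad\int_{t-L}^t\phi_n(v)\,dv\ge\frac L4\quad\text{for }L\ge\frac1n .
\end{equation}

\subsection{The power rates (I) and (II)}\label{sec:6.1}

On $\C$ let $A=\gl\ge1$ and $B(t)=b\,\phi_n(\gl t)$, where $0<b\le\gl^\ga$ and $b(n\gl)^\gb\le\gl^{\ga+\gamma}$. Then (H2)--(H5) hold with absolute constants, and
\[
U_n(1/\gl,0)-U(1/\gl,0)=e^{-1}\big(1-e^{-b/(2\gl)}\big)\ge c\,b/\gl .
\]
In case (II) take $\gl=1$ and $b=n^{-\gb}$. In case (I) take $\gl=n^{\gb/(\gamma-\gb)}$ and $b=\gl^\ga$. In both cases $b/\gl=r_n(\kappa)$, and the $\ell^2$-sum of these blocks is the required example.

\subsection{The logarithmic factor in (IV)}\label{sec:6.2}

Given $\kappa>0$, put $K=3\ga^{-\kappa}$. Choose $\Lambda\ge8$ such that $K\gl^\ga\le\gl$ for $\gl\ge\Lambda$. For a number $\gl_0\ge\Lambda$, to be fixed below, let $\gl_{k+1}=\gl_k^\ga$, and let $l$ be the last index with $\gl_l\ge\Lambda$. Then $\gl_{k+1}\le\gl_k/3$ for $k\le l$, and $\ga^{l+1}\ln\gl_0<\ln\Lambda$. Hence
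\begin{equation}\label{eq:l}
\sum_{k=0}^l\gl_k^{-1}\le\frac12,\qquad(K/3)^l=\ga^{-\kappa l}\ge c(\ln\gl_0)^\kappa .
\end{equation}
Consider $\C^{l+2}$ with the $\ell^1$-norm and the basis $e_*,e_0,\dots,e_l$, and put $e_{l+1}=0$. For a continuous function $\phi$ with values in $[0,1]$ define
\[
Ae_*=e_*,\quad Ae_k=\gl_ke_k,\qquad B(t)e_*=e_*-\phi(t)e_0,\quad B(t)e_k=K\gl_k^\ga(e_k-e_{k+1}).
\]
The matrix $-B(t)$ has non-negative off-diagonal entries and non-positive column sums, so $e^{-\gs B(t)}$ is a positive contraction. Moreover,
\[
\|B(t)A^{-\ga}\|\le2K,\qquad\|A^{-1}B(t)\|\le2K,\qquad\|A^{-1}(B(t)-B(s))A^{-\ga}\|=\frac{|\phi(t)-\phi(s)|}{\gl_0}.
\]
Let $\mu_k=\gl_k+K\gl_k^\ga\le2\gl_k$. The coordinates of $u(t)=U(t,0)e_*$ are $u_*(t)=e^{-2t}$ and
\begin{align}
u_0(t)&=\int_0^te^{-\mu_0\gs}\phi(t-\gs)e^{-2(t-\gs)}\,d\gs,\label{eq:u0}\\
u_k(t)&=K\gl_k\int_0^te^{-\mu_k\gs}u_{k-1}(t-\gs)\,d\gs\qquad(1\le k\le l).\label{eq:uk}
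\end{align}
Suppose that functions $u_k$ satisfy \eqref{eq:uk}, that $u_0\ge0$, and that $u_0\ge\delta$ on $[\frac12,1]$. Since $\gl_k\int_0^{1/\gl_k}e^{-2\gl_k\gs}d\gs\ge1/3$, induction gives $u_k\ge(K/3)^k\delta$ on $[\frac12+\sum_{j=1}^k\gl_j^{-1},1]$. By \eqref{eq:l},
\begin{equation}\label{eq:amp}
u_l(1)\ge c\,\delta\,(\ln\gl_0)^\kappa .
\end{equation}

\emph{A time-dependent example.} Take $\phi=\phi_n$ and $\gl_0=n^\gb$. By \eqref{eq:phi}, (H5) holds uniformly in $n$, and \eqref{eq:u0} allows $\delta=e^{-4}/(4\gl_0)$. On the other hand, $U_n(1,0)e_*=e^{-2}e_*$, because $\phi_n$ vanishes at the nodes. The error is thus at least $u_l(1)\ge cn^{-\gb}(\ln n)^\kappa$.

\emph{A time-independent example.} Take $\phi=1$ and $\gl_0=3n\ln n$. Let $\tilde A$ agree with $A$, except that $\tilde Ae_0=2\gl_0e_0$. The pair $(\tilde A,B)$ obeys the same bounds as $(A,B)$. We have $\|e^{-A/n}-e^{-\tilde A/n}\|\le n^{-3}$ and all factors are contractions, so the two Trotter products at $(1,0)$ differ by at most $n^{-2}$. The differences $u_k-\tilde u_k$ of the exact solutions satisfy \eqref{eq:uk}, and
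\[
u_0(t)-\tilde u_0(t)=\int_0^te^{-\mu_0\gs}(1-e^{-\gl_0\gs})e^{-2(t-\gs)}\,d\gs
\]
is non-negative and at least $c/\gl_0$ on $[\frac12,1]$. By \eqref{eq:amp}, the two solution operators at $(1,0)$ differ by at least $cn^{-1}(\ln n)^{\kappa-1}$. For large $n$, one of the two pairs therefore has error at least $c'n^{-1}(\ln n)^{\kappa-1}$, and we select this pair as the block. Since $\kappa$ is arbitrary, case (IV) is complete.

\subsection{The critical case (III)}\label{sec:6.3}

The preceding example uses one chain of spectral scales. For $\gb=\ga$ the perturbation may vary fast enough for all such chains to add up. The mechanism behind this is the failure of maximal regularity in the supremum norm, cf.\ \cite{Bai}.

\emph{Step 1: the space.} Let $\gl_j=e^j$, and let $1\le j_0<J$ be integers to be chosen below. All indices run from $j_0$ to $J$. Let $\mathcal Y$ be the space of tuples $u=(u_j)$ of functions in $C^1[0,1]$, with the norm
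\[
\|u\|=\max_{\xi\in[0,1]}\sum_j\big(|u_j(\xi)|+\gl_j^{-1}|u_j'(\xi)|\big).
\]
The block is the $\ell^1$-sum $\C e_*\oplus\mathcal Y$, with $Ae_*=e_*$ and $(Au)_j=\gl_ju_j$.

Fix a smooth function $\psi\ge0$ which is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. For a tuple of numbers $z=(z_j)$ and for $u\in\mathcal Y$ define
\[
(\Psi(t)z)_j(\xi)=z_j\,\psi(\gl_j(\xi-t)),\qquad(\Sigma(t)u)_j=\sum_{k:\ \ga k\ge j}u_k(t),\qquad N(t)=A\Psi(t)\Sigma(t).
\]
For any real $x$, at most two of the numbers $\gl_jx$ lie in $[\frac12,3]$. Applying this to $\Psi(t)z$ and to its $t$-derivative, we get
\[
\|\Psi(t)z\|\le C_\psi\max_j|z_j|,\qquad\|(\Psi(t)-\Psi(s))z\|\le C_\psi|t-s|\max_j\gl_j|z_j|,
\]
where $C_\psi$ depends only on $\psi$. Clearly $|(\Sigma(t)u)_j|\le\|u\|$. Since $\gl_j\le\gl_k^\ga$ for $\ga k\ge j$, we also have $\gl_j|(\Sigma(t)A^{-\ga}u)_j|\le\|u\|$. Furthermore,
\[
\big|\big((\Sigma(t)-\Sigma(s))A^{-\ga}u\big)_j\big|\le\sum_k\gl_k^{-\ga}\min\{2,\gl_k|t-s|\}\,\|u\|\le C|t-s|^\ga\|u\|.
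\]
Altogether, uniformly in $j_0$ and $J$,
\begin{equation}\label{eq:N}
\|A^{-1}N(t)\|\le C_\psi,\qquad\|N(t)A^{-\ga}\|\le C_\psi,\qquad\|A^{-1}(N(t)-N(s))A^{-\ga}\|\le C|t-s|^\ga .
\end{equation}

\emph{Step 2: the perturbation.} Given $\kappa>0$, put
\[
\kappa'=\kappa/\ga,\qquad p=\kappa'e^{\kappa'}/\ga,\qquad q=e^4p,\qquad K=2\max\{1,qC_\psi\}.
\]
Fix $j_0$ such that $\gl_{j_0}\ge8$ and $\mu_j:=\gl_j+K\gl_j^\ga\le2\gl_j$ for $j\ge j_0$. Let $J=\lceil\ga\ln n\rceil$. For large $n$ we have $J>j_0$ and $n^\ga\le\gl_J\le en^\ga\le n$. Let $\mathbf 1_J\in\mathcal Y$ have the constant function $1$ as its $J$-th component, and all other components zero. Define
\[
B(t)=KA^\ga-W(t),\qquad W(t)e_*=\phi_n(t)\mathbf 1_J,\qquad W(t)u=qN(t)u\quad(u\in\mathcal Y).
\]
By \eqref{eq:N} and \eqref{eq:phi}, conditions (H2), (H4) and (H5) hold with $\gamma=1$ and $\gb=\ga$, uniformly in $n$.

To check (H3), note that $\|W(t)A^{-\ga}\|\le K/2$. For $\mathrm{Re}\,\zeta\ge0$, $\zeta\ne0$, this gives $\|W(t)(\zeta+KA^\ga)^{-1}\|\le1/2$, and hence $\|(\zeta+B(t))^{-1}\|\le2/|\zeta|$. By the Neumann series such a bound extends to a fixed larger sector. The contour integral for a holomorphic semigroup \cite[\S II.4]{EN} then bounds $\|e^{-\gs B(t)}\|$ by an absolute constant.

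\emph{Step 3: the solution.} Write $U(t,0)e_*=e^{-(1+K)t}e_*+u(t)$ with $u(t)\in\mathcal Y$. Let $a_j(t)$ be the value of the $j$-th component of $u(t)$ at the point $\xi=t$. Variation of constants gives
\begin{align*}
a_J(t)&=\int_0^te^{-\mu_J\gs}\phi_n(t-\gs)e^{-(1+K)(t-\gs)}\,d\gs,\\
a_j(t)&=q\gl_j\int_0^te^{-\mu_j\gs}\psi(\gl_j\gs)\sum_{k:\ \ga k\ge j}a_k(t-\gs)\,d\gs\qquad(j<J).
\end{align*}
The last sum involves only $k>j$, so all $a_j$ are non-negative by downward induction. Let $b_j$ be the minimum of $a_j$ on $[\frac12+4/\gl_j,1]$. By \eqref{eq:phi}, $b_J\ge c/\gl_J$. For $j<J$ we restrict the integral to $1\le\gl_j\gs\le2$ and use that $4/\gl_k\le2/\gl_j$ for $k>j$. This yields
\[
b_j\ge p\sum_{k:\ \ga k\ge j}b_k\qquad(j<J).
\]
Define positive numbers $Z_k$ recursively by $Z_k=1+p\sum_{j_0\le j\le\ga k}Z_j$. Then
\begin{equation}\label{eq:Z}
\|u(1)\|\ge\sum_ka_k(1)\ge\sum_kb_k=\sum_jZ_j\Big(b_j-p\sum_{k:\ \ga k\ge j}b_k\Big)\ge Z_Jb_J\ge cn^{-\ga}Z_J .
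\end{equation}

\emph{Step 4: growth of $Z_J$.} The function $F(x)=\cE(\kappa'x)$ satisfies $F'(x)=\kappa'F(\ga x)\le\kappa'F(x)$ for $x\ge0$. Hence $F\le e^{\kappa'}F(j)$ on $[j,j+1]$, and
\[
F(k)=1+\frac{\kappa'}{\ga}\int_0^{\ga k}F(x)\,dx\le C_0+p\sum_{j_0\le j\le\ga k}F(j),\qquad C_0:=1+\frac{\kappa'}{\ga}\int_0^{j_0}F(x)\,dx .
\]
By induction $F(k)\le C_0Z_k$, and so $C_0Z_J\ge\cE(\kappa\ln n)$. As before, $U_n(1,0)e_*=e^{-(1+K)}e_*$. The error is therefore at least $\|u(1)\|$, and by \eqref{eq:Z} it is at least $cn^{-\ga}\cE(\kappa\ln n)$. This completes the proof of Theorem \ref{thm:lower}. \qed

\subsection{Failure of convergence without (H4)}\label{sec:6.4}

\begin{proof}[Proof of Theorem \ref{thm:H4}]
For $\gl=1,2,\dots$ take the block $\C^3$ with the $\ell^1$-norm, and
\[
A=\mathrm{diag}(1,\gl,1),\qquad Be_1=e_1-e_2,\qquad Be_2=\gl^\ga(e_2-e_3),\qquad Be_3=0 .
\]
Both operators generate positive contraction semigroups, and $\|BA^{-\ga}\|\le2$. The exact solution starting at $e_1$ satisfies $0\le u_2\le1/\gl$, and hence $0\le u_3(1)\le\gl^{\ga-1}$.

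Now fix $n$, put $h=1/n$, and let $\gl\to\infty$. Then $e^{-hB}e_1\to e^{-h}e_1+(1-e^{-h})e_3$, and consequently
\[
U_n(1,0)e_1\to e^{-2}e_1+e^{-1}(1-e^{-1})e_3 .
\]
The $\ell^1$-sum of the blocks thus has $\Err_n\ge e^{-1}(1-e^{-1})$ for every $n$.
\end{proof}

\section{Example: diffusion with a time-dependent potential}\label{sec:7}

The error bound for diffusion equations on bounded domains in \cite[\S8]{NSZ} is derived from (H1)--(H5) with $\gamma=1$. Theorem \ref{thm:upper} therefore improves it from $n^{-(\gb-\ga)}$ to $n^{-\gb}(\ln n)^\kappa$. Here we illustrate case (II) by a moving Coulomb singularity, which was considered in $L^2$ in \cite{IT}.

\begin{thm}
Let $X=L^q(\R^3)$ with $3/2<q<3$, and let $A=I-\sum_i\partial_i^2$. Let $B(t)$ be multiplication by $|x-a(t)|^{-1}$, where $a:\cI\to\R^3$ is H\"older continuous with exponent $\gb\in(0,1]$. Then $\Err_n=O(n^{-\gb})$.
\end{thm}

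\begin{proof}
Conditions (H1) and (H3) are standard, since the potential is non-negative. For $1<p<3$, Hardy's inequality and $\dom(A^{1/2})=W^{1,p}(\R^3)$ give $\|\,|x-y|^{-1}u\|_p\le C\|A^{1/2}u\|_p$, uniformly in $y\in\R^3$. Both $q$ and its conjugate exponent $q'$ lie in this range. So (H2) and, by duality, (H4) hold with $\ga=\gamma=1/2$. Finally,
\[
\Big|\frac1{|x-a(t)|}-\frac1{|x-a(s)|}\Big|\le\frac{|a(t)-a(s)|}{|x-a(t)|\,|x-a(s)|}.
\]
By H\"older's inequality, $|\langle(B(t)-B(s))u,v\rangle|\le C|t-s|^\gb\|A^{1/2}u\|_q\|A^{1/2}v\|_{q'}$, which is (H5). Since $\ga+\gamma-1=0$, we are in case (II).
\end{proof}

\section{Appendix}\label{sec:8}

\begin{lem}\label{lem:gron}
{\rm(i)} For $a,b\in[0,1)$, $h>0$ and $k\ge1$,
\[
h\sum_{j=1}^{k-1}((k-j)h)^{-a}(jh)^{-b}\le C(kh)^{1-a-b}.
\]
For $a=1$ the same holds with an additional factor $\ln(k+1)$.

\noindent{\rm(ii)} Let $nh\le1$ and $0\le a_k\le C_1(kh)^{-\ga}+C_1h\sum_{j=1}^{k-1}((k-j)h)^{-\ga}a_j$ for $1\le k\le n$. Then $a_k\le C(kh)^{-\ga}$, where $C$ depends only on $C_1$ and $\ga$.
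\end{lem}

\begin{proof}
(i) Split the sum at $j=k/2$. In each half one factor is comparable to its value at $kh$, and the other is summed directly.

(ii) Let $\delta=(1-\ga)/2$, $\mu>0$ and $S=\max_k(kh)^\ga e^{-\mu kh}a_k$. Using $e^{-\mu\gs}\le(\mu\gs)^{-\delta}$ and (i) with $a=\ga+\delta$ and $b=\ga$, we get $S\le C_1+C\mu^{-\delta}S$. Choose $\mu$ such that $C\mu^{-\delta}\le1/2$. Then $a_k\le2C_1e^\mu(kh)^{-\ga}$.
\end{proof}

\begin{lem}\label{lem:E}
{\rm(i)} If $w:[0,\infty)\to[0,\infty)$ is non-decreasing and $w(x)\le C+\kappa\int_0^xw(\ga v)\,dv$, then $w(x)\le C\,\cE(\kappa x)$.

\noindent{\rm(ii)} For $x\ge0$ we have $x\,\cE(x)\le\cE(2x/\ga)$.

\noindent{\rm(iii)} The asymptotic relation in \eqref{eq:E} holds.
\end{lem}

\begin{proof}
(i) The positive operator $(\mathcal Vw)(x)=\kappa\int_0^xw(\ga v)\,dv$ satisfies $(\mathcal V^k1)(x)=\ga^{k(k-1)/2}(\kappa x)^k/k!$. Iterate the inequality, and note that $(\mathcal V^kw)(x)\le w(x)(\mathcal V^k1)(x)\to0$.

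(ii) Compare the coefficients of $x^k$, using $k\ga^{1-k}\le(2/\ga)^k$.

(iii) Let $a=\ln(1/\ga)$. Maximising over real $k$ gives $\ga^{k(k-1)/2}x^k\le\exp\big((\ln x+a/2)^2/(2a)\big)$, which yields the upper bound. The single term with $k=\lfloor a^{-1}\ln x\rfloor$ yields the lower bound, because $\ln k!=o((\ln x)^2)$.
\end{proof}

\end{document}
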